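\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sk}{{\cal S}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\tr}{{\rm tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\par{\it #1:\/} }{\hfill$\square$\par\medskip}

\begin{document}
\centerline{\LARGE\bf On Skein Algebras And $SL_2$-Character}
\centerline{\LARGE\bf Schemes Over Arbitrary Rings}
\vspace*{0.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G$ be a finitely generated group and $R$ a commutative ring. Two $R$-algebras are attached to this pair. The first is the skein algebra $\Sk(G;R)$. If $G$ is the fundamental group of an oriented $3$-manifold, this is its Kauffman bracket skein module at $A=-1$. The second is the ring of conjugation invariant functions on the scheme of $SL_2$-representations of $G$. Taking traces gives a homomorphism
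$$\Phi_R:\Sk(G;R)\to A(G;R)^{SL_2}.$$
The main theorem of Przytycki and Sikora, \cite[Theorem 7.1]{PS}, says that $\Phi_\C$ is an isomorphism. It rests on work of Brumfiel and Hilden \cite{BH} and Procesi \cite{Pr}. Bullock \cite{Bu} proved it independently modulo nilpotents.

In this paper we determine the rings over which this theorem holds. We prove the following.
\begin{enumerate}
\item $\Phi_R$ is an isomorphism over {\em every} ring $R$ if $G$ is the group of a knot or of an integral homology sphere. If $\frac12\in R$, it is an isomorphism whenever $\dim H_1(G;\F_p)\le2$ for all primes $p$ not invertible in $R$.
\item $\Phi_R$ is an isomorphism for all two-generator groups if and only if $\frac12\in R$.
\item If $R$ is not a $\Q$-algebra, then $\Phi_R$ is not injective for some finite group with three generators, is not surjective for some group with four generators, and is not an isomorphism for some closed orientable $3$-manifold.
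\end{enumerate}

Outside characteristic zero, the comparison has mostly been studied for $GL_d$, in the language of Chenevier's determinants \cite{Ch}. For free groups it follows from Donkin's theorem \cite{Do}. Wang-Erickson \cite{WE} and Emerson and Morel \cite{EM} showed that in general the comparison map is a universal homeomorphism. It is an isomorphism near multiplicity free characters, by \cite{WE}, which builds on Bella\"\i che and Chenevier \cite{BC}. Whether it is always an isomorphism is recorded as unknown in \cite{EM}. Luo \cite{Lu} then found, by computer, a two-dimensional counterexample for $p=2$. A related phenomenon for $\Z/2$ appears in a footnote to \cite[Theorem 3.2]{PS}. We know of no earlier counterexample for odd $p$, and of none to surjectivity.

The paper is organized as follows.

In Section 2 we recall the definitions and introduce a Cayley--Hamilton algebra of $G$.

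In Section 3 we prove the isomorphism theorem. The main step is the case of central characters, which the results quoted above do not cover.

In Section 4 we construct trace identities that hold for matrices but do not follow from the skein relations. They come from the vanishing of local cohomology along the nullcone. Hochster, Jeffries, Pandey and Singh \cite{HJPS} used this vanishing to show that classical invariant rings in characteristic $p$ are rarely direct summands, and we borrow the idea from them.

In Section 5 we realize these identities in finite $p$-groups, using a method of Pink \cite{Pi}. This answers the embedding problem for two-dimensional pseudocharacters negatively in every odd characteristic.

In Section 6 we realize them in closed $3$-manifolds, using Dehn twists.

In Section 7 we finish the study of surjectivity and state the classification.

\section{Skein Algebras and Trace Algebras}

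We use the following conventions.
\begin{enumerate}
\item Groups are finitely generated, and $F_n$ is free on $x_1,\dots,x_n$. The letter $p$ denotes a prime.
\item Rings are commutative and unital, apart from matrix rings, Clifford algebras and the algebras $\Lambda$ below. An unadorned $\otimes$ is over $\Z$.
\item Invariants are taken under the group scheme $SL_2$. They commute with flat base change, and in particular with localization.
\end{enumerate}

\begin{definition}\label{def}\ \\
The ring $\Sk(G)$ is generated by symbols $[g]$, $g\in G$, subject to $[1]=2$ and $[g][h]=[gh]+[gh^{-1}]$. The ring $A(G)$ is the coordinate ring of the scheme ${\rm Hom}(G,SL_2)$ over $\Z$, and $\rho:G\to SL_2(A(G))$ is the universal representation. We put $\Sk(G;R)=\Sk(G)\otimes R$, $A(G;R)=A(G)\otimes R$ and $\Phi_R([g])=\tr\,\rho(g)$.
\end{definition}

The relations imply $[g]=[g^{-1}]$ and $[gh]=[hg]$. We need the following results of \cite{PS} (Theorems 3.6, 4.7, 6.3, 7.1 and Corollaries 4.5, 6.4). The proof of their Theorem 4.7 is in \cite{PS2}.

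\begin{fact}\label{facts}\
\begin{enumerate}
\item $\Sk(G)$ is a finitely generated ring. The rings $\Sk(\Z)$ and $\Sk(F_2)$ are polynomial rings on $[x_1]$ and on $[x_1],[x_2],[x_1x_2]$ respectively. The ring $\Sk(F_3)$ has seven generators.
\item $\Sk(F_n)$ is a free $\Z$-module, and $\Sk(F_n;K)$ is a domain for every field $K$.
\item $\Phi_\C$ is an isomorphism.
\end{enumerate}
\end{fact}

By flat base change, $\Phi_R$ is an isomorphism for every $\Q$-algebra $R$. It also follows that $\Sk(F_n)$ is a subring of $A(F_n)$, of Krull dimension $3n-2$ for $n\ge2$.

The next algebra is a variant of the algebra $H(G)$ of \cite{BH}.

\begin{definition}\ \\
$\Lambda(G)$ is the quotient of the group algebra of $G$ over $\Sk(G)$ by the relations $g+g^{-1}=[g]$. It has an $\Sk(G)$-linear trace $\tr:\Lambda(G)\to\Sk(G)$ with $\tr(g)=[g]$. For an $\Sk(G)$-algebra $C$ we put $\Lambda_C=\Lambda(G)\otimes_{\Sk(G)}C$ and $A_C=A(G)\otimes_{\Sk(G)}C$.
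\end{definition}

By the Cayley--Hamilton theorem, $A_C$ represents the trace preserving $C$-algebra homomorphisms from $\Lambda_C$ to $2\times2$ matrices. If $G=\langle x_1,\dots,x_n\mid w_1,w_2,\dots\rangle$, then
$$\Sk(G)=\Sk(F_n)/I_G,\qquad A(G)=A(F_n)/J_G.$$
Here $I_G$ is generated by the elements $\tr((w_j-1)a)$, $a\in\Lambda(F_n)$, and $J_G$ is generated by the entries of the matrices $\rho(w_j)-1$. Clearly $I_G\subset J_G$.

For a given $p$, let $\m\subset\Sk(G)$ be the maximal ideal generated by $p$ and all $[g]-2$. It corresponds to the trivial character modulo $p$.

\begin{lemma}\label{finite}\ \\
$\Lambda(G)$ is a finitely generated $\Sk(G)$-module. For $k\ge1$ the ring $\Lambda(G)/\m^k\Lambda(G)$ is finite and local, with residue field $\F_p$. The image of $G$ in it is a finite $p$-group.
\end{lemma}

\begin{proof}
We have $g^{-1}=[g]-g$, $g^2=[g]g-1$ and $gh+hg=[g]h+[h]g+[gh]-[g][h]$. So the products $x_{i_1}\cdots x_{i_r}$ of generators with $i_1<\dots<i_r$ span $\Lambda(G)$. Modulo $\m$ we have $(g-1)^2=0$, hence $g^p=1$. Thus $\Lambda(G)/\m\Lambda(G)$ is a quotient of the group algebra over $\F_p$ of a finite $p$-group, and that algebra is local. The remaining claims follow.
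\end{proof}

Suppose that $\frac12\in C$. The anti-involution $g\mapsto g^{-1}$ of $\Lambda_C$ is $a\mapsto\tr(a)-a$. Hence traceless elements satisfy $uv+vu=\tr(uv)$. For such elements, and for traceless matrices, we write
$$u\cdot v=\tfrac12\tr(uv),\qquad u\times v=\tfrac12(uv-vu).$$
The form $(u\times v)\cdot w$ is alternating, and
\begin{equation}\label{cross}
uv=u\cdot v+u\times v,\qquad u\times(v\times w)=(u\cdot v)w-(u\cdot w)v.
\end{equation}
We denote the traceless part of $g\in G$ by $\theta(g)=\frac12(g-g^{-1})$.

\section{The isomorphism theorem}

\begin{theorem}\label{iso}\ \\
Suppose that each prime $p$ which is not invertible in $R$ satisfies one of the following conditions:
\begin{enumerate}
\item $p$ is odd and $\dim H_1(G;\F_p)\le2$;
\item $p=2$ and $H_1(G;\Z_{(2)})$ is $0$ or $\Z_{(2)}$.
\end{enumerate}
Then $\Phi_R$ is an isomorphism.
\end{theorem}

\begin{corollary}\ \\
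If $G$ is the group of a knot or of an integral homology sphere, then $\Phi_R$ is an isomorphism for every $R$. If $\frac12\in R$, the same holds for all two-generator groups and for the groups of all two-component links in $S^3$.
\end{corollary}

We prove the theorem one character at a time. The first proposition is a version for $SL_2$ of the multiplicity free case in \cite{BC,WE}. We give a direct proof, since we need it over an arbitrary base.

\begin{proposition}\label{regular}\ \\
Let $C$ be an $\Sk(G)$-algebra in which $[g]^2-4$ is invertible for some $g\in G$. Then $C\to A_C^{SL_2}$ is bijective.
\end{proposition}

\begin{proof}
After a faithfully flat extension of $C$ we may assume that $[g]=\lambda+\lambda^{-1}$. Then $\lambda-\lambda^{-1}$ is a unit. Present $G$ as a quotient of a free group $F$ on $x_0,\dots,x_n$, $n\geq1$, with $x_0\mapsto g$. Put
$$S'=\Sk(F)[\lambda^{\pm1},(\lambda-\lambda^{-1})^{-1}]/([x_0]-\lambda-\lambda^{-1}).$$
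Let $A'$ be the quotient of $A(F)\otimes_{\Sk(F)}S'$ defined by $\rho(x_0)={\rm diag}(\lambda,\lambda^{-1})$.

A matrix of determinant $1$ and trace $\lambda+\lambda^{-1}$ is Zariski locally conjugate to this diagonal matrix, by a matrix which is unique up to the diagonal torus $T$. So restriction to this slice identifies $SL_2$-invariants with $T$-invariants, both for $F$ and for $G$, and after any base change. In particular $S'\to A'^T$ is injective, because $S'$ is flat over $\Sk(F)\subset A(F)$.

Write $\rho(x_j)=\left(\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right)$, and put $E=(x_0-\lambda^{-1})/(\lambda-\lambda^{-1})$ and $E'=1-E$. The weight zero part $A'^T$ is generated by $\lambda^{\pm1}$, $(\lambda-\lambda^{-1})^{-1}$ and the elements
$$a_j=\tr(Ex_j),\qquad d_j=\tr(E'x_j),\qquad b_jc_k=\tr(Ex_jE'x_k).$$
Hence $A'^T=S'$.

The weight zero part of $J_GA'$ is generated by
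$$\tr(E(w-1)),\quad\tr(E'(w-1)),\quad\tr(E(w-1)E'x_j),\quad\tr(E'(w-1)Ex_j),$$
where $w$ runs over the relators. These elements lie in $I_GS'$ and so vanish in $C$. Taking the weight zero part is exact and commutes with base change. Therefore $A_C^{SL_2}=C$.
\end{proof}

The characters not covered by this proposition are central.

\begin{lemma}\label{central}\ \\
Let $\chi$ be a homomorphism from $\Sk(G)$ to a field, with $\chi([g])^2=4$ for all $g$. Then $\chi([g])=2\varepsilon(g)$ for some homomorphism $\varepsilon:G\to\{\pm1\}$.
\end{lemma}

\begin{proof}
In characteristic $2$ take $\varepsilon=1$. Otherwise define $\varepsilon$ by the formula. The relation $2\varepsilon(g)\varepsilon(h)=\varepsilon(gh)+\varepsilon(gh^{-1})$ forces $\varepsilon(gh)=\varepsilon(gh^{-1})=\varepsilon(g)\varepsilon(h)$.
\end{proof}

The next proposition is the main step. The filtration in its proof is an explicit instance of that of Grosshans \cite{Gr}.

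\begin{proposition}\label{two}\ \\
Let $C$ be an $\Sk(G)$-algebra containing $\frac12$. Suppose that $\Lambda_C$ is generated as a $C$-algebra by two traceless elements. Then $C\to A_C^{SL_2}$ is bijective.
\end{proposition}

\begin{proof}
The algebra $\Lambda_C$ is a quotient of the Clifford algebra $C\oplus L$ of a binary quadratic form. Here $L$ is free on $x$, $y$ and $z=x\times y$. The quotient map preserves traces. So its kernel $N$ lies in $L$, and
$$N\cdot L=0,\qquad N\times L\subset N.$$
Let $P$ be the polynomial ring over $\Z[\frac12]$ in the entries of two generic traceless matrices $x,y$. Let $P_C$ be its base change along $\Z[\frac12][x\cdot x,\,x\cdot y,\,y\cdot y]\to C$. Then $A_C=P_C/{\cal J}$, where ${\cal J}$ is generated by the entries of the elements of $N$.

{\em Step 1: a filtration.} Let $V$ be the module of traceless matrices over $\Z[\frac12]$. For $\varphi\in(V^*)^{\otimes k}$ and $l_i\in L$ we have an element $\varphi(l_1,\dots,l_k)\in P_C$. Let ${\cal F}_k$ be the $C$-span of such elements with at most $k$ arguments. Let ${\cal J}_k$ be the span of those among them that have an argument in $N$. Then $P_C=\bigcup{\cal F}_k$, ${\cal J}=\bigcup{\cal J}_k$ and ${\cal J}_0=0$.

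Let $W_k$ be the module of binary forms of degree $2k$ in $s,t$ over $\Z[\frac12]$. Evaluating all arguments at
$$\nu(s,t)=\begin{pmatrix}st&-s^2\\t^2&-st\end{pmatrix}$$
gives an equivariant surjection $\sigma:(V^*)^{\otimes k}\to W_k$. The ring $\bigoplus W_k$ is the symmetric algebra of $V^*$ modulo the quadratic form, and $\times$ identifies $\bigwedge^2V$ with $V$. So $\ker\sigma$ is spanned by functionals which factor through the dot product or the cross product of two adjacent arguments.

It follows that, modulo ${\cal F}_{k-1}$, the element $\varphi(l_1,\dots,l_k)$ depends only on $\sigma(\varphi)$ and is symmetric in the $l_i$. If some $l_i$ lies in $N$, the same is true modulo ${\cal J}_{k-1}$.

Let $\delta\in V\otimes V$ be dual to the dot product. Cramer's rule gives the identity
\begin{equation}\label{cramer}
((u\times v)\cdot w)\,\delta=u\otimes(v\times w)+v\otimes(w\times u)+w\otimes(u\times v).
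\end{equation}
For $(u,v,w)=(x,y,z)$ it expresses $z\otimes z$ through $\delta$ and tensors in $x,y$. Let $E_k$ be the free $C$-module on the monomials $x^iy^j$ with $i+j=k$ and $zx^iy^j$ with $i+j=k-1$, in commuting symbols. We obtain an equivariant surjection
\begin{equation}\label{graded}
E_k\otimes W_k\to{\cal F}_k/{\cal F}_{k-1}.
\end{equation}

This map is bijective. To see this, lift bases of the $W_k$ to functionals $\varphi$. The resulting elements span $P$ over $\Z[\frac12][x\cdot x,x\cdot y,y\cdot y]$. There is one of them in degree $0$, and there are $4j^2+2$ in each degree $j\ge1$. The free module on them has Hilbert series
$$(1-t^2)^{-3}\Big(1+\sum_{j\ge1}(4j^2+2)t^j\Big)=(1-t)^{-6},$$
which is the Hilbert series of $P$. So they form a basis of $P$, and hence a $C$-basis of $P_C$.

{\em Step 2: ${\cal J}_k\cap{\cal F}_{k-1}={\cal J}_{k-1}$.} For $l\in N$ we have $z\cdot l=0$, and (\ref{cramer}) becomes
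$$l\otimes z=-x\otimes(y\times l)-y\otimes(l\times x).$$
Since $y\times l$ and $l\times x$ lie in $N$, we can use this to remove the arguments $z$ one at a time. Thus, modulo ${\cal J}_{k-1}$, each element of ${\cal J}_k$ is a sum of expressions
\begin{equation}\label{expr}
\sum_{i=0}^{k-1}\varphi(l_i,x^{k-1-i},y^i),\qquad l_i\in N,
\end{equation}
one for each $\varphi$ in the lifted basis of $W_k$. Here exponents denote repeated arguments.

Suppose that the element lies in ${\cal F}_{k-1}$. By (\ref{graded}), $\sum_il_ix^{k-1-i}y^i=0$ in $E_k$, for each $\varphi$ separately. Write $l_i=\alpha_ix+\beta_iy+\gamma_iz$. Then $\gamma_i=0$, $\alpha_0=\beta_{k-1}=0$ and $\alpha_{i+1}=-\beta_i$. So (\ref{expr}) equals
$$\sum_{i=0}^{k-2}\beta_i\big(\varphi(y,x^{k-1-i},y^i)-\varphi(x^{k-1-i},y^{i+1})\big).$$
Move the first $y$ past the arguments $x$, one place at a time. The tensor $y\otimes x-x\otimes y$ is a linear function of $z$. Hence each difference is a sum of terms with $k-1$ arguments, one of which is $z$. But $\beta_iz=x\times l_i\in N$. So (\ref{expr}) lies in ${\cal J}_{k-1}$.

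{\em Step 3.} By Step 2, ${\cal J}\cap{\cal F}_k={\cal J}_k$. Thus $A_C$ has an exhaustive filtration whose first term is $C$ and whose further quotients are $(E_k/N_k)\otimes W_k$, $k\ge1$. Here $N_k$ is spanned by the elements $lx^{k-1-i}y^i$, $l\in N$. An invariant of such a quotient has weight zero, so it has the form $c\otimes s^kt^k$. Substituting $t+\lambda s$ for $t$ shows that $c=0$. Hence all invariants lie in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
It suffices to show that $C\to A_C^{SL_2}$ is bijective for $C=\Sk(G)_{\mathfrak n}\otimes R$, where ${\mathfrak n}$ is any maximal ideal of $\Sk(G)$. The residue field of ${\mathfrak n}$ is finite, say of characteristic $p$. If $p$ is invertible in $R$, then $\Z_{(p)}\otimes R$ is a $\Q$-algebra and we are done. If $[g]^2-4\notin{\mathfrak n}$ for some $g$, we apply Proposition \ref{regular}. Otherwise we twist both sides by the character $\varepsilon$ of Lemma \ref{central}, and may assume that ${\mathfrak n}=\m$.

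Let $p$ be odd. The image of $G$ in $\Lambda(G)/\m\Lambda(G)$ is a finite $p$-group. By (1) it is generated by the images of two elements $a,b$. By Nakayama's lemma, $\theta(a)$ and $\theta(b)$ generate the algebra $\Lambda(G)_\m$. So Proposition \ref{two} applies.

Let $p=2$, and let $\Gamma$ be $H_1(G;\Z)$ modulo torsion. By (2), $\Gamma$ is $0$ or $\Z$, and every finite $2$-quotient of $G$ is cyclic and factors through $\Gamma$. By Lemma \ref{finite} and Krull's intersection theorem, every element of $\ker(G\to\Gamma)$ equals $1$ in $\Lambda(G)_\m$. So $\Sk(G)_\m=\Sk(\Gamma)_\m$ and $A(G)_\m=A(\Gamma)_\m$.

It remains to treat $G=\Z$. Let $c$ be the lower left entry of the generic element of $SL_2$. It is not a zero divisor in $A(\Z;R)$. After we invert $c$ and adjoin its square root, the generic matrix becomes conjugate to $\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$, where $t$ is its trace. So every invariant is a unique polynomial in $t$.
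\end{proof}

\section{Local cohomology and trace identities}

From now on $n$ is $3$ or $4$, and $d=3n-3$. We fix the following words $g_1,\dots,g_d\in F_n$:
$$\begin{array}{ll}
n=3:&x_1,\ x_2,\ x_3,\ x_1x_2,\ x_2x_3,\ x_3x_1;\\
n=4:&x_1,\ x_2,\ x_3,\ x_4,\ x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_1,\ x_1x_2x_3x_4.
\end{array}$$
Put $\tau_i=[g_i]-2$. Fix $p$, and localize at $\m\subset\Sk(F_n)$:
$$B=\Sk(F_n)_\m,\qquad O=A(F_n)_\m,\qquad\Lambda=\Lambda(F_n)_\m.$$
By Fact \ref{facts}, $B$ and $B/p$ are domains, of dimensions $d+1$ and $d$.

For a quotient $G$ of $F_n$, we keep the names $I_G$, $J_G$ for the localized ideals. If $\Phi_R$ is injective or surjective, then so is its localization
$$(B/I_G)\otimes R\to((O/J_G)\otimes R)^{SL_2}.$$

We use the theorem of Peskine and Szpiro \cite[Proposition III.4.1]{PSz}. It says that if ${\mathfrak p}$ is a prime of a regular ring $D$ of characteristic $p$, and $D/{\mathfrak p}$ is Cohen--Macaulay, then $H^i_{\mathfrak p}(D)=0$ for $i>{\rm ht}\,{\mathfrak p}$.

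\begin{lemma}\label{vanish}\ \\
The elements $p,\tau_1,\dots,\tau_d$ form a system of parameters of $B$. Moreover, $H^i_\m(O/p)=0$ for $i\ge2n$, and $H^i_\m(O)=0$ for $i\ge2n+1$.
\end{lemma}

\begin{proof}
Consider a representation of $F_n$, over an algebraically closed field of characteristic $p$, at which all $\tau_i$ vanish. Then $x_j=1+X_j$ with $X_j$ nilpotent. Two nilpotent $2\times2$ matrices whose product is traceless are linearly dependent. So $X_j$ and $X_{j+1}$ are dependent, with indices taken modulo $n$.

If $n=4$ and $X_1,X_3$ were independent, we would have $X_2=X_4=0$ and $\tau_9=\tr(X_1X_3)\ne0$. The same applies to $X_2,X_4$. So in both cases
\begin{equation}\label{null}
x_j=1+\lambda_j\,\nu(s,t),\qquad j=1,\dots,n,
\end{equation}
for some scalars $\lambda_j,s,t$. Conversely, such representations have trivial character. By Proposition \ref{regular} and Lemma \ref{central}, every homomorphism from $\Sk(F_n)$ to an algebraically closed field is the trace of a representation. This proves the first claim.

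It also shows that the radical of $\m A(F_n;\F_p)$ is the kernel ${\mathfrak p}$ of the substitution (\ref{null}), with $\lambda_j,s,t$ now indeterminates. The quotient by ${\mathfrak p}$ is $\F_p[\lambda_js^2,\lambda_jst,\lambda_jt^2]$. This is a normal semigroup ring of dimension $n+1$, so it is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BrH}. The ring $A(F_n;\F_p)$ is regular of dimension $3n$, and so ${\rm ht}\,{\mathfrak p}=2n-1$. This gives the second claim.

Consequently $p$ acts injectively on $H^i_\m(O)$ for $i\ge2n+1$. Each element of this module is killed by a power of $p$, so the module is zero.
\end{proof}

We recall some standard facts; see \cite[\S3.5]{BrH} and \cite[\S7]{Li}. Let $D$ be a Noetherian local ring of dimension $m$. A system of parameters $y=(y_1,\dots,y_m)$ and an element $f\in D$ define a class $[f/y]\in H^m_\m(D)$.
\begin{enumerate}
\item Every class has the form $[f/y^k]$, where $y^k=(y_1^k,\dots,y_m^k)$.
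\item If $f\in(y)$ then $[f/y]=0$. The converse holds if $D$ is regular.
\item If $z=Ty$ is another system of parameters, with $T$ a matrix over $D$, then $[f/y]=[f\det T/z]$.
\item If $D$ is a domain and $e\ne0$, then $eH^m_\m(D)=H^m_\m(D)\ne0$.
\end{enumerate}

\begin{proposition}\label{key}\ \\
Let $(B',O')=(B/p,O/p)$ with $n=3$ or $4$, or let $(B',O')=(B,O)$ with $n=4$. Let $m=\dim B'$ and $\eta\in H^m_\m(B')$. For all large $N$ and every system of parameters $z$ of $B'$ contained in $\m^N$, there are $f\in B'$ and $h_i\in O'$ such that
$$\eta=[f/z]\qquad{\rm and}\qquad f=z_1h_1+\dots+z_mh_m.$$
If $n=4$, they can be chosen so that $h_m$ is invariant in $O'/(z_1,\dots,z_{m-1})$.
\end{proposition}

\begin{proof}
Fix a system of parameters $y$. The local cohomology of a module is the direct limit over $k$ of the cohomology of its Koszul complexes $K^\bullet(y^k)$. Write $\eta=[f_0/y^k]$. By Lemma \ref{vanish}, $H^m_\m(O')=0$. So after increasing $k$, and changing $f_0$ accordingly, $f_0$ is the coboundary of some $h^0\in K^{m-1}(y^k;O')$.

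Let $\tilde O=O'\otimes\Z[SL_2]$, and let $\partial:O'\to\tilde O$ be the coaction minus ${\rm id}\otimes1$. This map is $B'$-linear and kills $B'$. So $\partial h^0$ is a cocycle. If $n=4$, Lemma \ref{vanish} also gives $H^{m-1}_\m(O')=0$, and hence $H^{m-1}_\m(\tilde O)=0$. After increasing $k$ once more, $\partial h^0$ is a coboundary.

Take $N$ with $\m^N\subset(y^k)$, and write $z=Ty^k$. The exterior powers of $T$ give a chain map $K^\bullet(y^k)\to K^\bullet(z)$. Let $f=f_0\det T$, and let $(h_1,\dots,h_m)$ be the image of $h^0$, with signs chosen so that $f=\sum z_ih_i$. For $n=4$ we get $\partial h_i=\sum_ja_{ij}z_j$ with $(a_{ij})$ alternating. In particular $\partial h_m\in(z_1,\dots,z_{m-1})\tilde O$.
\end{proof}

Some of our parameters will come from powers of group elements. Let $U_q$ be the monic Chebyshev polynomial for which $g^q-g^{-q}=U_q([g])(g-g^{-1})$. Then
\begin{equation}\label{power}
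g^{2q}-1=U_q([g])\,g^q(g-g^{-1}).
\end{equation}
We put $u_i=U_q([g_i])$.

\begin{lemma}\label{cheb}\ \\
Let $N\ge1$, and let $q$ be a sufficiently large power of $p$. Then $u_i\in\m^N$, and $g^q\equiv1$ modulo $\m^N\Lambda$ for all $g\in F_n$. In $B/p$, each $u_i$ is a unit times a positive power of $\tau_i$.
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ has $p$-power order over $\Z[t]/(p,t-2)^N$. The lower left entry of its $q$-th power is $U_q(t)$. This gives the first claim. The last claim follows because $U_q$ is monic, and the second follows from Lemma \ref{finite}.
\end{proof}

\section{Skein algebras of finite groups}

\begin{theorem}\label{fin}\ \\
For every prime $p$ there is a finite $p$-group $G$ such that $\Phi_R$ is not injective for any ring $R$ in which $p$ is not invertible. It can be generated by three elements, and by two if $p=2$.
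\end{theorem}

For odd $p$ we need the following lemma. It is a form of Pink's description of the derived subgroup of a pro-$p$ subgroup of $SL_2$ \cite{Pi}. We include a proof, because $\Lambda_C$ need not embed in a matrix ring.

\begin{lemma}\label{pink}\ \\
Let $p$ be odd, let $G$ be a group, and let $C=\Sk(G)/\m^k$. Let $L_1\subset\Lambda_C$ be the module of traceless elements, and let $L_{j+1}$ be the span of $L_1\times L_j$. Then every element of $L_2$ equals $\theta(g)$ for some $g\in G$.
\end{lemma}

\begin{proof}
The ring $C$ is additively generated by $1$ and the elements $[h]$, and $[h]\theta(g)=\theta(gh)+\theta(gh^{-1})$. So the $\theta(g)$ generate $L_1$ additively. They lie in the radical of $\Lambda_C$, and hence $L_j=0$ for large $j$.

Let ${\mathfrak t}\subset C$ be the ideal generated by $L_1\cdot L_1$. We claim that ${\mathfrak t}L_j\subset L_{j+1}$ for $j\ge2$. Consider $((u\times v)\cdot w)w'$ modulo $L_3$, for $u,v,w,w'\in L_1$. It is skew in $v,w$. It is symmetric in $w,w'$, by (\ref{cross}) applied to $(u\times v)\times(w\times w')$. Since $2$ is invertible, it is zero. Now (\ref{cross}) applied to $w\times(w'\times(u\times v))$ gives $(w\cdot w')(u\times v)\in L_3$. This is the claim for $j=2$, and the other cases follow by linearity.

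Put $t(g)=[g]/2$. Then $t(g)^2-1=\theta(g)\cdot\theta(g)$, and $t(g)+1$ is a unit. So $t(g)-1$ is a multiple of $\theta(g)\cdot\theta(g)$, and lies in ${\mathfrak t}$. We have
$$\theta(gh)=t(g)\theta(h)+t(h)\theta(g)+\theta(g)\times\theta(h).$$
If $v\in L_j$ with $j\ge2$, and $u\in L_1$, then $(v\cdot v)u=v\times(v\times u)+(v\cdot u)v\in L_{j+1}$. Therefore
\begin{equation}\label{add}
\theta(gh)\equiv\theta(g)+\theta(h)\pmod{L_{j+1}}\qquad\mbox{if }\theta(h)\in L_j,\ j\ge2.
\end{equation}
Next let $\theta(h)\in L_{j-1}$, and put $w=\theta(g)\times\theta(h)\in L_j$. Then $ghg^{-1}h^{-1}=1+2w(hg)^{-1}$, and so
\begin{equation}\label{comm}
\theta(ghg^{-1}h^{-1})\equiv2w\pmod{L_{j+1}}.
\end{equation}

For $j\ge2$, consider the classes in $L_j/L_{j+1}$ of the elements $\theta(h)\in L_j$. By (\ref{add}) they form a subgroup of this finite group. By (\ref{comm}) and induction on $j$, they contain a generating set. So they exhaust it. Using (\ref{add}) we can now match a given element of $L_2$ modulo $L_3$, then modulo $L_4$, and so on.
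\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Let $p$ be odd and $n=3$. Put $v=\theta(x_1)\times\theta(x_2)\in\Lambda$ and $e=v\cdot v$. The element $e$ is nonzero in $B/p$, since it takes the value $\frac14$ when $x_1,x_2$ are the two standard elementary matrices. Choose $\eta\in H^6_\m(B/p)$ with $e\eta\ne0$. Proposition \ref{key} gives $N$ and $f\in B$ such that the ideal $I=(p,\tau_1^N,\dots,\tau_6^N)$ satisfies
$$f\in IO,\qquad ef\notin I.$$
Let $G$ be the image of $F_3$ in $(\Lambda/I\Lambda)^\times$. It is a finite $p$-group, and $I_G\subset I$.

We claim that $eI\subset I_G$. Let $c\in I$, and let $k$ be so large that $\m^k\subset I$. By Lemma \ref{pink} there is $g\in F_3$ with $\theta(g)\equiv cv$ modulo $\m^k\Lambda$. Then $\theta(g)\in I\Lambda$ and $t(g)-1\in I$, so $g$ is trivial in $G$. Hence $\tr((g-1)v)\in I_G$. This trace is congruent to $2ce$ modulo $\m^k$. Krull's intersection theorem gives $ce\in I_G$.

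It follows that $ef\in I_GO\subset J_G$. On the other hand, $ef\otimes1$ is nonzero in $(B/I)\otimes R=(B/I)\otimes_{\F_p}R/pR$, and hence in $(B/I_G)\otimes R$. So $\Phi_R$ is not injective.

For $p=2$ take the dihedral group $G=\langle a,b\mid a^2,b^2,(ab)^4\rangle$. Every involution $g$ satisfies $2g=[g]$ in $\Lambda(G)$. The involutions $a$ and $a'=bab$ are conjugate, and $aa'$ is an involution. Therefore, in $\Lambda(G)$,
$$[aa']=2aa'=[a]a'=[a']a'=2a'^2=2.$$
Applying $\rho$, we see that $\Phi_R$ kills $[aa']-2=[ab]^2-4$.

Now map $\Sk(F_2)$ to $C=\F_2[\zeta]/(\zeta^3)$ by $[a],[b]\mapsto0$ and $[ab]\mapsto\zeta$. In $\Lambda(F_2)_C$ we have $a^2=b^2=1$ and $(ab)^4-1=\zeta^2(ab)^2$, and all traces lie in $(\zeta)$. So the map factors through $\Sk(G)$. It sends $[ab]^2-4$ to $\zeta^2$, which is nonzero in $C\otimes R$.
\end{proof}

The next corollary settles, for odd $p$ and dimension two, the embedding problem that Luo \cite{Lu} settled for $p=2$.

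\begin{corollary}\ \\
For every odd prime $p$ there are a finite $p$-group $G$, a finite local $\F_p$-algebra $C$, and a two-dimensional pseudocharacter $G\to C$ which is not the trace of a representation over any ring containing $C$.
\end{corollary}

\begin{proof}
Take $C=B/I$ and $g\mapsto[g]$, as above. A representation with this trace has determinant $([g]^2-[g^2])/2=1$. So $B\to C$ would kill $B\cap J_G$, which contains $ef\notin I$.
\end{proof}

\section{Skein algebras of closed $3$-manifolds}

\begin{theorem}\label{mfd}\
\begin{enumerate}
\item If the additive group of $R$ has torsion, then $\Phi_R$ is not injective for some closed orientable $3$-manifold of Heegaard genus at most $3$.
\item If $R$ is torsion free and is not a $\Q$-algebra, then $\Phi_R$ is not surjective for some closed orientable $3$-manifold of Heegaard genus at most $4$.
\end{enumerate}
\end{theorem}

We first describe the manifolds. Let $\Sigma$ be a disc with $n$ holes, placed at the vertices of a regular $n$-gon and numbered counterclockwise. Let $\alpha_j$ be the radial arc from the $j$-th hole to the outer boundary. The handlebody $H=\Sigma\times[0,1]$ has meridian discs $\alpha_j\times[0,1]$, with boundaries $m_j$. We identify $\pi_1(H)$ with $F_n$, so that a counterclockwise crossing of the $j$-th disc reads $x_j$.

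Let $\gamma_i\subset\Sigma\times\{1\}$ be the convex simple closed curve surrounding the holes whose generators occur in $g_i$. It represents the conjugacy class of $g_i$. It meets $m_j$ once if $x_j$ occurs in $g_i$, and misses $m_j$ otherwise. All these crossings have the same sign.

Let $T_i$ be the Dehn twist of $\partial H$ along $\gamma_i$. We define $M_q$ by gluing two copies of $H$ by $\phi=T_1^{2q}\circ\dots\circ T_d^{2q}$. Then $\pi_1(M_q)$ is the quotient of $F_n$ by the images of $\phi(m_1),\dots,\phi(m_n)$.

The next lemma says that the relations of $M_q$ generate the ideal $(u)=(u_1,\dots,u_d)$, up to a factor which is nearly independent of $q$. Its proof is a variant of Goldman's description of twist flows \cite{Go}.

\begin{lemma}\label{twist}\ \\
There is a nonzero $e\in B$ with the following property. For every $N$ and every sufficiently large power $q$ of $p$, there is $e_q\in B$, with $e_q\equiv e$ modulo $\m^N$, such that $G=\pi_1(M_q)$ satisfies
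$$e_q(u)\subset I_G\subset(u),\qquad J_G\subset(u)O.$$
If $n=3$ and $p$ is odd, we can take $e\notin pB$.
\end{lemma}

\begin{proof}
Choose the base point at the centre of $\Sigma\times\{0\}$, and join it to $m_j$ inside $\Sigma\times\{0\}$ without crossing the other meridians. The twists act on $\pi=\pi_1(\partial H)$.

If $x_j$ does not occur in $g_i$, then $T_i$ fixes $m_j$. Otherwise, for a suitable common direction of twisting, $T_i^{2q}(m_j)=c_{ij}^{2q}m_j$. Here $c_{ij}$ is the loop $\gamma_i$, based through its crossing with $m_j$. The image of $c_{ij}$ in $F_n$ is the cyclic permutation $g_{ij}$ of $g_i$ that begins with $x_j$.

Let $\rho_0:\pi\to F_n$ be induced by inclusion. Put
$$\rho_i=\rho_{i-1}\circ T_i^{2q},\qquad u_i'=U_q([\rho_{i-1}(\gamma_i)]).$$
The map $T_i^{2q}$ changes any loop by inserting conjugates of $\gamma_i^{\pm2q}$. By (\ref{power}), $\rho_i\equiv\rho_{i-1}$ modulo $u_i'\Lambda$. By induction, $u_i'\equiv u_i$ modulo $(u_1,\dots,u_{i-1})$, and $\rho_i\equiv\rho_0$ modulo $(u_1,\dots,u_i)\Lambda$. In particular the $u_i'$ generate $(u)$.

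The relators of $G$ are $w_j=\rho_d(m_j)$, and $\rho_0(m_j)=1$. Summing the differences $\rho_i(m_j)-\rho_{i-1}(m_j)$, we get
\begin{equation}\label{relator}
w_j-1=\sum_iu_i'V_{ij},\qquad V_{ij}=c^q(c-c^{-1})\rho_{i-1}(m_j),\quad c=\rho_{i-1}(c_{ij}).
\end{equation}
Here $V_{ij}=0$ if $x_j$ does not occur in $g_i$. This proves that $I_G\subset(u)$ and $J_G\subset(u)O$.

Put $V_{ij}^0=g_{ij}-g_{ij}^{-1}$ if $x_j$ occurs in $g_i$, and $V^0_{ij}=0$ otherwise. By Lemma \ref{cheb}, $V_{ij}\equiv V_{ij}^0$ modulo $\m^N\Lambda$ for large $q$.

Let $K$ be the fraction field of $A(F_n;\F_p)$ if $n=3$ and $p$ is odd, and of $A(F_n)$ otherwise. We claim that the $d$ vectors $(V^0_{i1},\dots,V^0_{in})\in M_2(K)^n$ are linearly independent.

In the first case, the $j$-th coordinate involves only the three words $x_j$, $x_jx_{j+1}$ and $x_jx_{j-1}$. These form a basis of $F_3$, so their traceless parts are independent over $K$. Every $g_i$ contributes to some coordinate, and the claim follows.

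In the other case, let $\xi$ be a traceless matrix. Then $\tr(\xi V^0_{ij})$ is twice the derivative of $\tau_i$ along $x_j\mapsto(1+\epsilon\xi)x_j$. The $\tau_i$ are algebraically independent over $\F_p$, being parameters of $B/p$. So they are algebraically independent over $\Q$, and their differentials are independent over $K$. This proves the claim.

The matrices $\rho(w)$, $w\in F_n$, span $M_2(K)$. Hence the matrix $(\tr(V^0_{ij}w))$, with rows $(j,w)$ and columns $i$, has a $d\times d$ minor $e\in B$ which is nonzero in $K$. Let $e_q$ be the same minor of $(\tr(V_{ij}w))$. By (\ref{relator}), $\sum_iu_i'\tr(V_{ij}w)\in I_G$ for all $j$ and $w$. Cramer's rule gives $e_qu_i'\in I_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mfd}]
(1) Let $r\in R$ have prime additive order $p$. If $p=2$, take ${\mathbb R}P^3$, and let $g$ generate its group. The element $r[g]$ is nonzero in $\Sk(\Z/2;R)=R[t]/(t^2-4)$. It lies in the kernel of $\Phi_R$, because $\tr\,\rho(g)\cdot1=2\rho(g)$.

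Let $p$ be odd and $n=3$. Take $e$ from Lemma \ref{twist}, and choose $\eta\in H^6_\m(B/p)$ with $e\eta\ne0$. Take $N$ as in Proposition \ref{key} and with $\m^N\eta=0$. Take $q$ as in Lemmas \ref{cheb} and \ref{twist}, and let $G=\pi_1(M_q)$. Proposition \ref{key}, with $z=u$, gives $f\in B\cap(p,u)O$ with $[f/u]=\eta$.

Since $e_qf\in pO+J_G$, the element $e_qf\otimes r$ maps to zero in $(O/J_G)\otimes R$. Since $e_q\eta=e\eta\ne0$, we have $e_qf\notin(p,u)B$. The domain $\Sk(F_3)$ has dimension seven and seven generators. So $B$ is a hypersurface ring, hence Cohen--Macaulay, and $B/(u)$ is torsion free. The inclusion $\Z/p\to R$, $1\mapsto r$, therefore stays injective after tensoring with $B/(u)$. Thus $e_qf\otimes r$ is nonzero in $(B/(u))\otimes R$, and hence in $(B/I_G)\otimes R$.

(2) Let $p$ be a prime which is not invertible in $R$. Then $\Z_{(p)}\otimes R$ is faithfully flat over $\Z_{(p)}$, so we may assume that $R=\Z_{(p)}$. Let $n=4$. Choose $e$, then $\eta\in H^{10}_\m(B)$ with $e\eta\ne0$, and then $N$, $q$ and $G$, as in part (1).

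Apply Proposition \ref{key} to $z=(u_1,\dots,u_9,p^N)$. We get $f\in B$ and $h\in O$ such that
$$[f/z]=\eta,\qquad f\equiv p^Nh\pmod{(u)O},$$
and $h$ is invariant modulo $(u)$. Since $e_q(u)\subset J_G$, the element $e_qh$ is an invariant of $O/J_G$.

Suppose that it is the image of some $b\in B$. Then $e_qf-p^Nb\in B\cap(u)O$. The Reynolds operator is a $B$-linear retraction $O[\frac1p]\to B[\frac1p]$. Hence $p^j(e_qf-p^Nb)\in(u)B$ for some $j$. It follows that
$$e\eta=e_q\eta=[p^je_qf/(u_1,\dots,u_9,p^{N+j})]=0,$$
which is a contradiction.
\end{proof}

\section{The rings over which $\Phi_R$ is an isomorphism}

It remains to show that traces also fail to generate the invariants over rings with torsion, such as fields of positive characteristic.

\begin{proposition}\label{onto}\ \\
Suppose that $r\in R$ has prime additive order $p$. Let $n=4$, and let $q$ be a sufficiently large power of $p$. Then $\Phi_R$ is not surjective for
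$$G=\langle x_1,x_2,x_3,x_4\mid g_1^{2q},\dots,g_8^{2q}\rangle.$$
\end{proposition}

\begin{proof}
In this proof $(u)=(u_1,\dots,u_8)$. Put $s=[g_9]^2-4$ and $e=\prod_{i\le8}([g_i]^2-4)$. By (\ref{power}) we have $J_G\subset(u)O$ and
$$\tr((g_i^{2q}-1)g_i^{1-q})=u_i([g_i]^2-4).$$
Hence $e(u)\subset I_G$.

By Lemma \ref{vanish}, the completion $\hat B$ is finite over $B_0=\Z_p[[\tau_1,\dots,\tau_9]]$. After localizing $B_0$ at the prime $(p)$, the ring $\hat B$ becomes a nonzero free module over a discrete valuation ring, in which $1$ is not divisible by $p$. Clearing denominators, we get a $B_0$-linear map $\psi:\hat B\to B_0$ with $\psi(1)\notin pB_0$.

Choose $k$ with $e\psi(1)\notin(p,\tau^k)$, and put $\eta=[1/\tau^k]\in H^9_\m(B/p)$. The image of $e\eta$ under $\psi$ is $[e\psi(1)/\tau^k]$, which is nonzero in $H^9_\m(B_0/p)$.

Apply Proposition \ref{key} to $\eta$ and $z=(u_1,\dots,u_8,s^N)$, with $N$ and then $q$ large. We get $f\in B$ and $h\in O$ such that $[f/z]=\eta$, $f\equiv s^Nh$ modulo $(p,u)O$, and $h$ is invariant modulo $(p,u)$. So $eh\otimes r$ is an invariant of $(O/J_G)\otimes R$.

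Suppose that it is the image of some $b\in B\otimes R$. Then $ef\otimes r-s^Nb$ vanishes in $(O/(u))\otimes R$. We apply Proposition \ref{regular} to $F_4$ and $C=((B/(u))\otimes R)[s^{-1}]$. It shows that some power $s^j$ kills this element in $(B/(u))\otimes R$. Applying $\psi$, we get
$$s^je\psi(f)\otimes r=0\qquad\mbox{in }(B_0/(u,s^{N+j}))\otimes R.$$
The ring $B_0/(u,s^{N+j})$ is torsion free, because $p,u_1,\dots,u_8,s^{N+j}$ is a regular sequence in $B_0$. Hence $s^je\psi(f)\in(p,u,s^{N+j})$. So the image $[e\psi(f)/z]$ of $e\eta$ is zero, which is a contradiction.
\end{proof}

\begin{theorem}\label{main}\ \\
For a ring $R$ the following conditions are equivalent:
\begin{enumerate}
\item $R$ is a $\Q$-algebra;
\item $\Phi_R$ is an isomorphism for every finitely generated group;
\item $\Phi_R$ is injective for every finite group with three generators;
\item $\Phi_R$ is surjective for every group with four generators;
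\item $\Phi_R$ is an isomorphism for the group of every closed orientable $3$-manifold.
\end{enumerate}
Moreover, $\Phi_R$ is an isomorphism for every two-generator group if and only if $\frac12\in R$.
\end{theorem}

\begin{proof}
By Fact \ref{facts}(3), condition (1) implies (2), and (2) implies the others. Suppose that (1) fails. Then (3) fails by Theorem \ref{fin}, and (5) fails by Theorem \ref{mfd}. Condition (4) fails by Theorem \ref{mfd}(2) if $R$ is torsion free, and by Proposition \ref{onto} otherwise. The last statement follows from Theorems \ref{iso} and \ref{fin}.
\end{proof}

{\bf Remarks}
\begin{enumerate}
\item Theorem \ref{main} decides, for every ring $R$ and every $n\ge2$, whether $\Phi_R$ is an isomorphism for all groups with $n$ generators.
\item The bound $2$ in Theorem \ref{iso}(1) cannot be raised, by Theorem \ref{fin}. The example of ${\mathbb R}P^3$ shows that condition (2) there cannot be weakened to $\dim H_1(G;\F_2)\le1$.
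\item Two finer questions are not settled here. We do not know whether $\Phi_\Z$ is injective for all $3$-manifold groups. We also do not know whether $\Phi_R$ can fail to be surjective for a group with three generators.
\end{enumerate}

\begin{thebibliography}{H-J-P-S}

\bibitem[B-C]{BC} J. Bella\"\i che, G. Chenevier, Families of Galois representations and Selmer groups, {\em Ast\'erisque} {\bf 324} (2009).

\bibitem[B-H]{BH} G. W. Brumfiel, H. M. Hilden, $SL(2)$ representations of finitely presented groups, {\em Contemp. Math.} {\bf 187} (1995).

\bibitem[Br-He]{BrH} W. Bruns, J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge Univ. Press (1998).

\bibitem[Bu]{Bu} D. Bullock, Rings of $SL_2(\C)$-characters and the Kauffman bracket skein module, {\em Comment. Math. Helv.} {\bf 72} (1997), 521--542.

\bibitem[Ch]{Ch} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, {\em London Math. Soc. Lecture Note Ser.} {\bf 414} (2014), 221--285.

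\bibitem[Do]{Do} S. Donkin, Invariants of several matrices, {\em Invent. Math.} {\bf 110} (1992), 389--401.

\bibitem[E-M]{EM} K. Emerson, S. Morel, Comparison of different definitions of pseudocharacters, arXiv:2310.03869.

\bibitem[Go]{Go} W. Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, {\em Invent. Math.} {\bf 85} (1986), 263--302.

\bibitem[Gr]{Gr} F. D. Grosshans, Contractions of the actions of reductive algebraic groups in arbitrary characteristic, {\em Invent. Math.} {\bf 107} (1992), 127--133.

\bibitem[H-J-P-S]{HJPS} M. Hochster, J. Jeffries, V. Pandey, A. K. Singh, When are the natural embeddings of classical invariant rings pure?, arXiv:2210.09351.

\bibitem[Li]{Li} J. Lipman, Dualizing sheaves, differentials and residues on algebraic varieties, {\em Ast\'erisque} {\bf 117} (1984).

\bibitem[Lu]{Lu} J. Luo, Pseudorepresentations not arising from genuine representations, arXiv:2310.16953.

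\bibitem[Pe-Sz]{PSz} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, {\em Publ. Math. IH\'ES} {\bf 42} (1973), 47--119.

\bibitem[Pi]{Pi} R. Pink, Classification of pro-$p$ subgroups of $SL_2$ over a $p$-adic ring, {\em Compositio Math.} {\bf 88} (1993), 251--264.

\bibitem[Pr]{Pr} C. Procesi, A formal inverse to the Cayley--Hamilton theorem, {\em J. Algebra} {\bf 107} (1987), 63--74.

\bibitem[P-S]{PS} J. H. Przytycki, A. S. Sikora, On skein algebras and $Sl_2(\C)$-character varieties, {\em Topology} {\bf 39} (2000), 115--148; arXiv:q-alg/9705011.

\bibitem[P-S-2]{PS2} J. H. Przytycki, A. S. Sikora, Skein algebras of surfaces, {\em Trans. Amer. Math. Soc.} {\bf 371} (2019), 1309--1332.

\bibitem[WE]{WE} C. Wang-Erickson, Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings, arXiv:1501.05629.

\end{thebibliography}
\end{document}
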